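# Sharp cover times of random geometric graphs below, at and above the connectivity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the first-order asymptotics of the cover time of the giant component of a random geometric graph in a cube, in every dimension $d\ge2$, whenever the mean degree tends to infinity and is $O(\log n)$. In the plane the cover time is asymptotic to $(\pi/\sqrt3)\,n\log^2n$ when the degree is $o(\log n)$, and to $n\log n\log\log n$ at the connectivity threshold. We determine the whole transition. Above the threshold we find the planar constant, which is strictly larger than the Cooper–Frieze constant.

## 1. Introduction

Fix $d\ge2$. Take a Poisson process of intensity 1 in a cube of volume $n$, and join points at distance at most $r=r(n)$. Let $G$ be the largest component. Let $t_{\rm cov}$ be the expected time for simple random walk to visit all of $G$ from the worst starting vertex. With $\omega$ the volume of the unit ball, put
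$$\rho=r^d,\qquad \lambda=\omega\rho,\qquad \beta_j=1-\frac jd,\qquad c_*=\max_{0\le j\le d}2^j\beta_j=\frac{2^{d-1}}d .$$
The maximum is attained exactly at $j=d-2$ and $j=d-1$. The connectivity threshold in the cube is $\lambda\sim c_*\log n$ [11]. For random quantities, $\sim$ means that the ratio tends to 1 in probability, and "whp" means with probability tending to 1.

### Previous results

Martinez-Arevalo and Mitsche [9] proved that $t_{\rm cov}=\Theta(n\log^2n)$ whp when $r$ is at least $1+\varepsilon$ times the percolation threshold and $\lambda\le(1-\varepsilon)\log n$. For $d=2$ and $\lambda\ge(1+\varepsilon)\log n$ they proved $t_{\rm cov}=\Theta(n\log n)$, extending Avin and Ercal [3]. They asked what happens at the threshold, and for more precise estimates below it.

Cooper and Frieze [6] proved $t_{\rm cov}\sim c\log\frac c{c-1}\,n\log n$ on the torus, for $d\ge3$ and $\lambda=c\log n$ with $c>1$. To my knowledge, this is the only leading constant previously known for $\lambda=O(\log n)$.

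### New results

Let $W_j=[0,\infty)^j\times\mathbb R^{d-j}$. Consider a closed set $D\subset W_j$ with bounded complement, a finite set $P\subset W_j$, and a point $x\in P$. Join points of $D\cup P$ at distance at most 1. An edge costs 0 if it has an end in $D$, and 1 otherwise.

We call $(D,P,x)$ a *trap* if some path joins $x$ to the unbounded component of $D$. Its *depth* is the least cost of such a path. Define the purely geometric constants
$$v_{j,k}=\inf\{|W_j\setminus D| : (D,P,x)\text{ is a trap of depth at least }k\}.$$
Also put $H(a)=1-a+a\log a$.

**Theorem 1.** *Suppose $\lambda\to\infty$. Then $t_{\rm cov}\sim n\lambda s$ in each of the following cases.*

*(a) If $\limsup\lambda/\log n<c_*$, then*
$$s=\max_{0\le j<d,\ k\ge1}k\,(\beta_j\log n-\rho\, v_{j,k}).$$

*(b) If $\lambda\sim c_*\log n$, and $\mu$ is the expected number of isolated vertices, then*
$$s=\begin{cases}\max\{\log(\lambda\mu),\ 2\log(\lambda^{1-d}\mu)\},&\mu\ge1,\\[2pt] \log\dfrac{\lambda}{\log(e/\mu)},&\mu\le1.\end{cases}$$

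*(c) If $\lambda\sim c\log n$ with $c_*<c<\infty$, then*
$$s=\log\frac c{c-c_*}\quad(d\ge3),\qquad s=\frac1c\max_{0<a\le1}\Big(\frac1a+\frac2c\Big)\big(1-cH(a)\big)\quad(d=2).$$

**Theorem 2.**

*(i) If $d=2$, $r\to\infty$ and $r^2=o(\log n)$, then $t_{\rm cov}\sim\dfrac{\pi}{\sqrt3}\,n\log^2n$.*

*(ii) If $\lambda\sim c\log n$ with $c<c_*$ sufficiently close to $c_*$, then $t_{\rm cov}\sim2^{3-d}c(c_*-c)\,n\log^2n$.*

*(iii) If $d=2$ and $\pi r^2=\log n+f$ with $f=o(\log n)$, then*
$$\frac{t_{\rm cov}}{n\log n}\sim\begin{cases}2(|f|-\log\log n),&f\le-3\log\log n,\\ |f|+\log\log n,&-3\log\log n\le f\le0,\\ \log\dfrac{\log n}{1+f},&f\ge0.\end{cases}$$

Up to subsequences, Theorem 1 covers every $r\to\infty$ with $r^d=O(\log n)$. In this range it replaces the orders of magnitude in [9] by asymptotic equalities and answers both questions above. In the plane, deleting the term $2/c$ in (c) would give exactly the Cooper–Frieze value, so their formula fails for $d=2$. For $d\ge3$, the jump in the cube occurs at $c_*\log n$, not at the value $\log n$ quoted in [9].

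For bounded $r$, the order of magnitude from [9] remains the best result. For $d\ge3$, I do not evaluate $v_{j,k}$ for large $k$.

**Ideas used from elsewhere.** The reduction to the Gaussian free field is due to Ding, Lee and Peres [7] and Zhai [12]. Balancing the length of pendant paths against their number follows [5]. Random-path flows appear in [1, 9], and detours around bad clusters in [2]. The half-ball estimate in Lemma 3 is in the spirit of [11]. Lemma 7 extends the Delaunay proof of Thue's theorem [4]. A resistance formula of the shape in Lemma 9 was proposed and tested numerically in [10].

## 2. Tools

Rescale so that the connection radius is 1 and the process has intensity $\rho$ in $Q=[0,L]^d$, where $\rho L^d=n$. Put $\ell=(\log n)/\rho$. Then $\ell$ is bounded away from 0 and $\ell=o(\log n)$.

A small parameter $\varepsilon$ is sent to 0 after $n\to\infty$. Positive constants $c_0,C$ do not depend on $n$ or $\varepsilon$. The symbol $\varepsilon'$ denotes a positive quantity, independent of $n$, that tends to 0 with $\varepsilon$. All three may change from line to line. The symbols $O,o,\asymp$ may depend on $\varepsilon$.

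### The Gaussian free field

For a signed measure $\nu$ of total mass zero on $G$, let $\|\nu\|^2$ be the least energy of a flow with divergence $\nu$. This is the variance of $\sum_x\nu(x)\eta_x$, where $\eta$ is the Gaussian free field pinned at one vertex. The effective resistance is
$$R(x,y)=\|\delta_x-\delta_y\|^2=\max_f\Big\{2(f(x)-f(y))-\sum_{uv\in E(G)}(f(u)-f(v))^2\Big\}.\tag{1}$$
Put $R_*=\max R(x,y)$ and $M=\mathbb E\max_x\eta_x$, with $G$ fixed.

Zhai [12, Theorem 1.1] proved that on any connected graph, from any starting vertex, the continuous-time cover time $\tau$ satisfies
$$\mathbb P\Big(\big|\tau-|E|M^2\big|\ge|E|\big(M\sqrt{uR_*}+uR_*\big)\Big)\le Ce^{-c_0u}\qquad(u\ge C),$$
with universal constants. Expected cover times agree in discrete and continuous time. We will show that $2|E(G)|\sim n\lambda$. Theorem 1 therefore reduces to
$$M^2/2\sim s\qquad\text{and}\qquad R_*=o(s).$$

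Suppose $\nu_1,\dots,\nu_m$ are probability measures on $G$, and each vertex $x$ satisfies $\|\delta_x-\nu_i\|^2\le a_x$ for some $i$. Then for all $t>0$,
$$M\le\sqrt{2t}+\sqrt{2R_*\log m}+\sqrt{R_*}\sum_xe^{-t/a_x}.\tag{2}$$
Indeed, all the variances involved are at most $R_*$ by convexity, and a centred Gaussian $Z$ of variance $a$ satisfies $\mathbb E(Z-\sqrt{2t})^+\le\sqrt a\,e^{-t/a}$.

Conversely, suppose $N\to\infty$ vertices have pairwise resistances at least $2a$. Sudakov–Fernique comparison with independent Gaussians gives
$$M^2/2\ge(1-o(1))\,a\log N.\tag{3}$$

### Geometry

Write $T^t$ for the closed $t$-neighbourhood of $T$, and $B(x)$ for the closed unit ball at $x$. For compact $T$, Kneser's inequality states that
$$|T^{t'}|\le(t'/t)^d\,|T^t|\qquad(0<t\le t').\tag{4}$$
For finite $T$ this holds because Voronoi cells are star-shaped. The general case follows by approximation.

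We also use the unicoherence of convex sets: if $W$ is convex and $\Gamma\subset W$ is compact and connected, then each component of $W\setminus\Gamma$ has connected boundary. Boundaries and interiors are taken relative to $W$.

**Lemma 3.** *If $T\subset W_j$ is compact and $x\in T$, then*
$$|(T^1\setminus T)\cap W_j|\ge2^{-j}\omega+c_0\min\{1,\operatorname{diam}T+x_1+\dots+x_j\}.$$

*Proof.* Taking the union of the $2^j$ reflections of $T$ reduces the claim to $j=0$. Let $y,z\in T$ realise the diameter. The two open half-balls pointing outwards at $y$ and $z$ lie in $T^1\setminus T$ and have total volume $\omega$.

Now take a hyperplane perpendicular to $[y,z]$ that crosses this segment within distance $1/2$ of $y$. If it misses $T$, it meets $T^1\setminus T$ in a set containing a $(d-1)$-ball of radius $1/2$. If it meets $T$, it contains a half-ball of radius 1 in $T^1\setminus T$, at an extreme point of the section. Integrate over these hyperplanes. ∎

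## 3. Coarse graining

Tile $Q$ by congruent closed cubes, called *blocks*, of diameter in $[1/5,1/4]$. Subdivide them into congruent *cells* of diameter in $[\varepsilon/2,\varepsilon]$ and volume $\kappa$. A cell is *full* if it contains at least $\varepsilon\rho\kappa$ vertices, and *sparse* otherwise. A block is *bad* if all its cells are sparse.

A cell is sparse with probability at most $e^{-\rho\kappa H(\varepsilon)}$, so a block is bad with probability $p\le e^{-c_0\rho}$. Touching blocks are neighbours. At most $C^N$ connected sets of $N$ blocks contain a given block.

Fix a large constant $K_0$. Let $\operatorname{sp}(b)$ be the largest total volume of sparse cells in a connected set of at most $K_0\ell$ blocks containing the block $b$. There are $e^{O(\ell)}=n^{o(1)}$ choices of blocks and cells, so
$$\mathbb P(\operatorname{sp}(b)\ge v)\le n^{o(1)}e^{-\rho vH(\varepsilon)}.\tag{5}$$

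A point has *type* $j$ if exactly $j$ of its coordinates are within $\log^2n$ of $\{0,L\}$. Such points meet $n^{\beta_j+o(1)}$ blocks. Within distance $\log^2n$ of such a point, $Q$ agrees with a copy of $W_j$.

Two cells, possibly equal, are *linked* if their union has diameter at most 1. Cells in touching blocks are linked. A *full path* is a sequence of full cells in which consecutive cells are linked.

For a full cell $q$, let $\nu_q$ be the uniform measure on its vertices. A flow of energy $e$ between linked full cells *lifts* to a flow of energy $O(e/\rho^2)$ on the graph, by spreading it evenly over the complete bipartite graphs between cells.

A *clump* is a component of the closed 5-neighbourhood, in $Q$, of the union of the bad blocks. A point is *clear* if it is at distance at least 5 from every bad block. The definitions give:

> **(F)** If $Z$ is a connected set of clear points, every block meeting $Z^3$ contains a full cell, and any two such cells are joined by a full path inside $Z^4$.

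For a segment $\sigma$, let $\Gamma(\sigma)$ be the union of $\sigma$ and the clumps it meets. By unicoherence, each component of $Q\setminus\Gamma(\sigma)$ has a connected boundary. This boundary consists of clear points.

**Lemma 4.** *Whp, every $\Gamma(\sigma)$ meets at most $C(\ell+\operatorname{length}\sigma)$ blocks.*

*Proof.* The probability that some connected set of $N$ blocks contains at least $m$ bad blocks is at most $nC^Np^m$. So whp every such set contains at most $C(\log n+N)/\rho$ bad blocks. If $\Gamma(\sigma)$ meets $N$ blocks, $m$ of them bad, then $N\le C(1+\operatorname{length}\sigma+m)$. Combine these bounds and use $\rho\to\infty$. ∎

We assume this event from now on. In particular, clumps have diameter at most $C\ell$.

The complement in $Q$ of a clump's bounding box is connected, so it lies in one component of the complement of the clump. The *hull* of the clump is $Q$ minus that component. Hulls are connected, and any two are nested or disjoint. Call the maximal hulls *pockets*. A pocket has diameter at most $C\ell$, and its boundary is a connected clear subset of its clump.

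Let $\Omega$ be $Q$ minus the interiors of the pockets. All its points are clear. A curve between two points of $\Omega$ can be replaced by a connected subset of $\Omega$ by following the boundaries of the pockets it meets. Call the full cells meeting $\Omega^3$, and the vertices in $\Omega^2$, *outer*.

**Lemma 5.** *Whp the following hold.*

1. *All outer cells satisfy $\|\nu_q-\nu_{q'}\|^2=O(\rho^{-2}\log n)$. If $d\ge3$ and $\ell=O(1)$, the bound is $O(\rho^{-2})$.*
2. *The outer vertices lie in $G$ and have mutual resistances $O(\ell/\rho)$. Moreover $2|E(G)|\sim n\lambda$.*

*Proof.* Choose $x,y\in\Omega$ within distance 3 of $q,q'$, and a uniform point $Z\in Q$. Replace $[x,Z]\cup[Z,y]$ by a connected subset of $\Omega$ as above. The blocks meeting this set contain a simple path of non-bad blocks from $x$ to $y$.

Averaging over $Z$ gives a unit flow on blocks, of energy at most $C\sum_b\mathbb P(b\text{ is used})^2$. A block is used only if it meets one of the two segments, or a clump that they meet. The segment $[x,Z]$ meets a set of diameter $t$ at distance $u$ from $x$ with probability at most $C(t/u)^{d-1}$. So the energy is at most $C(S_x+S_y)$, where
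$$S_x=\sum_b(1+\operatorname{dist}(x,b))^{2-2d}+\sum_{\text{clumps }\gamma}g_x(\gamma),\qquad g_x(\gamma)=N_\gamma\min\Big\{1,\frac{N_\gamma}{1+\operatorname{dist}(x,\gamma)}\Big\}^{2d-2},$$
and $N_\gamma$ is the number of bad blocks in $\gamma$.

If $d\ge3$ and $\ell=O(1)$, then $N_\gamma=O(1)$ and $S_x=O(1)$. In general the first sum is $O(\log n)$. For the second, expand $\prod_\gamma(1+(e^{g_x(\gamma)}-1))$ and use that distinct clumps have disjoint sets of bad blocks. This gives, for the unconditioned process,
$$\mathbb E\,e^{\sum_\gamma g_x(\gamma)}\le\exp\Big(\sum_{\text{possible }\gamma}(ep)^{N_\gamma}g_x(\gamma)\Big)\le\exp\Big(C\sum_b(1+\operatorname{dist}(x,b))^{2-2d}\Big)\le n^C.$$
Here we used that at most $C^N$ possible clumps of size $N$ contain a given bad block, and that $p\to0$. Markov's inequality and a union bound over block centres give $\sup_xS_x=O(\log n)$ whp. Choose a full cell in each non-bad block and lift the flow. This proves part 1.

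An outer vertex $v$ shares a block with an outer cell $q$, and $\|\delta_v-\nu_q\|^2=O(1/\rho)$. So the outer vertices lie in one component and satisfy the resistance bound.

The expected fraction of blocks meeting the bounding box of a clump is at most $\sum_NCN^d(Cp)^N=o(1)$. By Cauchy–Schwarz, these blocks contain $o(n)$ vertices, incident to $o(n\rho)$ edges, in expectation. By Chebyshev's inequality the whole graph has $\sim n$ vertices and $\sim n\lambda/2$ edges. Part 2 follows. ∎

Fix an outer vertex $x_0$.

## 4. Below the threshold: Theorem 1(a)

A trap has depth at least $k$ exactly when it has a *level function* $h:D\cup P\to\{0,\dots,k\}$. This means that $h(x)=k$, that $h=0$ far away, and that $h$ changes along each edge by at most the cost of that edge. One choice is the least cost of reaching the unbounded component, truncated at $k$.

**Lemma 6.** *For $0\le j\le d$ we have $c_0k\le v_{j,k}\le Ck$, and $v_{j,1}=v_{j,2}=2^{-j}\omega<v_{j,3}$.*

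*Proof.* A straight path with steps $0.9$, kept away from $D$ except at its last point, gives $v_{j,k}\le Ck$.

For the lower bound, choose for each $1\le i\le k$ an edge from level $i$ to level $i-1$. The ball of radius $1/2$ about its midpoint misses $D$. These balls have bounded overlap, because points whose levels differ by at least 2 are more than 1 apart.

The points $0,\delta e_d,(1+\delta)e_d$, with $D=\{z\in W_j:|z|\ge1+2\delta\}$, form a trap of depth 2. Hence $v_{j,2}\le2^{-j}\omega$.

Finally, in any trap the set $T=\{h\ge1\}$ is compact and $T^1\setminus T$ misses $D$. If $k\ge3$ then $\operatorname{diam}T>1$. Apply Lemma 3. ∎

In case (a) it follows that $s\asymp\ell\log n$. For the lower bound, take $(j,k)=(d-1,1)$ when $\ell$ is bounded, and $(0,\lfloor c_0\ell\rfloor)$ when $\ell$ is large. Positive terms have $k\le C\ell$, which gives the upper bound. It also shows that a maximising pair satisfies $\beta_j\log n-\rho v_{j,k}\ge c_0\log n$.

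### Upper bound

Give an edge of the random graph cost 0 if its ends lie in linked cells, at least one of them full. Give all other edges cost 1. The ends of a zero-cost edge are both joined to all other vertices of a full cell, so their resistance is $O(1/\rho)$. Let $\operatorname{dep}(x)$ be the least cost of a path from $x$ to an outer vertex.

Let $x\in G$ be a non-outer vertex of type $j$, and put $k=\operatorname{dep}(x)$. Let $y$ be a nearest point of $\Omega$, and put $\Gamma=\Gamma([x,y])$. This set lies in the pocket of $x$, contains the boundary of that pocket, and meets at most $C\ell$ blocks. By (F), for each component $O$ of $Q\setminus\Gamma$, any two vertices within distance 3 of $\partial O$ are joined at zero cost inside $\Gamma^4$.

Take a cheapest path from $x$, stopped at its first outer vertex. Replace its excursions into the components $O$ by such zero-cost paths. Then shorten it until it visits each full cell at most twice. It now has $O(\ell)$ zero-cost edges, so
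$$R(x,x_0)\le k+O(\ell/\rho).\tag{6}$$

**Claim.** *If $k\ge1$ and $b$ is the block of $x$, then $k\le C\ell$ and $\operatorname{sp}(b)\ge v_{j,k}-C\varepsilon\ell$.*

*Proof.* The function $\min(\operatorname{dep},k)$ is constant on the vertices of each full cell. It is also constant on the vertices within distance 3 of each $\partial O$. Let $P$ be the set of vertices in $\Gamma$. Let $D_0$ be the union of the closures $\overline O$ and the full cells meeting $\Gamma$. Give each of these pieces, and each point of $P$, the corresponding value as its level. The outside of the pocket gets level 0.

Any other piece, or point of $P$, within distance 2 of some $\overline O$ has the same level as $\overline O$. Indeed, its level is that of a vertex within distance 3 of $\partial O$. Also, points at distance at most $1-2\varepsilon$ lie in linked cells. So the levels are consistent, and a point of $D_0$ is more than $1-2\varepsilon$ from every point of another level.

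Let $Y$ be the set of points of $D_0$ at distance less than $1+\varepsilon$ from a point of another level. It misses every $\overline O$. Let $A_i$ be the union of the points of $P$ and the full cells meeting $\Gamma$ that have level $i$. The sets $A_i^{1/4}$ cover each point at most twice. By (4),
$$|Y|\le\sum_i|A_i^{1+\varepsilon}\setminus A_i^{1-2\varepsilon}|\le C\varepsilon\sum_i|A_i^{1/4}|\le C\varepsilon\ell.$$

Put $D=D_0\setminus Y$, and replace $Q$ by $W_j$ far from the pocket. Every vertex of a path in $G$ leading away from $x$ lies in $D\cup P$. So $(D,P,x)$ is a trap, and the levels show that its depth is at least $k$.

The complement of $D$ lies in $\Gamma$, so $c_0k\le v_{j,k}\le C\ell$. This complement is also covered by $Y$ and the sparse cells meeting $\Gamma$. ∎

Put $v_{j,0}=0$. Whp each block has $O(\log n)$ vertices. By the claim, (5) and Markov's inequality, whp for all $j$ and all $0\le k\le C\ell$ there are at most
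$$n^{\beta_j+\varepsilon'}e^{-\rho v_{j,k}}$$
vertices of type $j$ with $\operatorname{dep}=k$. Moreover,
$$\big(k+O(\ell/\rho)\big)\big((\beta_j+2\varepsilon')\log n-\rho v_{j,k}\big)\le s+C\varepsilon'\ell\log n.$$
Take the right side as $t$ in (2), with $\nu_1=\delta_{x_0}$ and $a_x$ given by (6). The sum in (2) then tends to 0. Also $R_*=O(\ell)=o(s)$. Hence $M^2/2\le(1+\varepsilon')s$ whp.

### Lower bound

Fix a maximising pair $(j,k)$ and a trap of depth at least $k$ with $|W_j\setminus D|\le v_{j,k}+\varepsilon\ell$. We show that the Poisson process imitates this trap in many places.

**Step 1: a small trap with a short path.** Tile $W_j$ by blocks, and for this step call a block bad if it misses $D$. There are at most $C\ell$ bad blocks. Define clumps and clear points as before. Points of $D\cup P$ within distance 3 of a connected clear set $Z$ are joined at zero cost inside $Z^4$.

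The clumps have total diameter at most $C\ell$. So, for a large constant $K$, there is $t\in[K\ell,2K\ell]$ such that the connected set $S=\{z\in W_j:|z-x|_\infty=t\}$ is clear. For the same reason, some ray from $S$ in direction $e_d$ is clear.

Thus all points of $D\cup P$ in $S^3$ have level 0. We may therefore add $S$ and its exterior to $D$ and keep depth at least $k$. After a translation, $W_j\setminus D\subset[0,C\ell]^d$.

Let $h$ be the truncated cost of reaching the unbounded component, and put $y=x+3K\ell e_d$. A cheapest path from $x$ to $y$ can be rerouted into $\Gamma([x,y])^4$ as before. The function $h$ is nonincreasing along it. Pass to a subsequence $p_0=x,\dots,p_m=y$ that is an induced path. The points $p_{2i}$ are more than 1 apart, so comparing volumes gives $m\le C\ell$.

**Step 2: room for perturbation.** Put $D'=(1+2\varepsilon)D$, with the inherited levels, and
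$$p_i^\pm=(1+2\varepsilon)p_i+1.02\,\varepsilon\,(p_{i\pm1}-p_i)\in W_j,$$
with level $h(p_i)$. Consecutive points of the sequence $p_0^+,p_1^-,p_1^+,\dots,p_m^-$ are within distance $1-0.04\varepsilon$. A point of $D'$ is at distance at least $1+0.9\varepsilon$ from every point of another level. We claim also that
$$|p_i^\pm-p_l^\pm|\ge1+0.06\varepsilon\qquad(|i-l|\ge2,\text{ all choices of signs}).\tag{7}$$

This is clear if $|p_l-p_i|\ge1.1$. Otherwise let $e$ be the unit vector from $p_i$ to $p_l$, and consider the inner products $\langle p_{i\pm1}-p_i,e\rangle$ and $\langle p_l-p_{l\pm1},e\rangle$. If both exceeded $0.9$, then $|p_{i\pm1}-p_l|<1/2$ and $|p_{l\pm1}-p_i|<1/2$. So $p_i$ and $p_l$ would have two distinct common neighbours, which is impossible in an induced path. Hence the two inner products sum to at most $1.9$, and projecting onto $e$ gives (7).

**Step 3: realisation.** Choose disjoint sets $F_1,\dots,F_{2m}\subset W_j$ of volume $c_0\varepsilon^d$, each within distance $\varepsilon/100$ of the corresponding point of the sequence. This is possible because, by (7), each of these small balls meets at most five others.

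Any choice of one point from each $F_i$ is a path. It has a subsequence with the same ends that is an induced path. So for some index set $I$ containing $1$ and $2m$, independent uniform points in the sets $F_i$, $i\in I$, form an induced path in this order with probability at least $4^{-m}$.

Put $U=(W_j\setminus D')\cup\bigcup_{i\in I}F_i$. Consider the event that $U$ contains one Poisson point in each $F_i$, $i\in I$, that it contains no others, and that these points form such an induced path. Since $\rho|F_i|\ge1$ for large $n$, this event has probability at least
$$4^{-m}e^{-\rho|U|}\ge n^{-\varepsilon'}e^{-\rho v_{j,k}}.$$

On this event every vertex has a level. Exactly $k$ edges join different levels, and each joins consecutive levels. So the level function has Dirichlet energy $k$. It equals $k$ at the first point of the path and vanishes outside a box of side $C\ell$. For $K$ large, the path does not fit in a pocket, so it contains an outer vertex and lies in $G$.

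Place $n^{\beta_j-o(1)}$ well-separated translates along a face of $Q$ of codimension $j$. The corresponding events are independent, so whp at least $n^{\beta_j-\varepsilon'}e^{-\rho v_{j,k}}$ of them occur. Applying (1) to the difference of two level functions shows that the first points have pairwise resistances at least $2k$. Now (3) gives $M^2/2\ge(1-\varepsilon')s$. This proves Theorem 1(a). ∎

## 5. Explicit constants below the threshold

**Proof of Theorem 2(ii).** By Lemma 6, for $c$ close to $c_*$ all terms with $k\ge3$ or $j<d-2$ are negative. The largest remaining term has $(j,k)=(d-2,2)$, and it is asymptotic to $2^{3-d}(c_*-c)\log n$. ∎

For the plane we need a version of Thue's packing theorem in which points are replaced by arbitrary sets.

**Lemma 7.** *Let $E_0,\dots,E_m\subset\mathbb R^2$ be nonempty closed sets at mutual distances at least 1, with $\mathbb R^2\setminus E_0$ bounded. Then $U=\mathbb R^2\setminus\bigcup E_i$ has area at least $\sqrt3\,m/2$.*

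*Proof.* Add single points as new sets for as long as this is possible. Then the maximal distance to $\bigcup E_i$ is less than 1.

Approximate each $E_i$ within Hausdorff distance $\delta$ by a locally finite set of points of colour $i$, with all points in general position. Put $a=1-2\delta$. For small $\delta$, points of different colours are at least $a$ apart, and all Delaunay triangles have circumradius at most $a$.

Call an angle of a Delaunay triangle *lone* if the colour at its vertex differs from both other colours. The two sides at a lone angle $\alpha$ have length at least $a$. By the sine rule the other angles are at least $\pi/6$, so $\alpha\le2\pi/3$. The triangle therefore has area at least $\frac12a^2\sin\alpha\ge\frac{\sqrt3}{4\pi}a^2\alpha$.

If a triangle has two lone angles, then all three are lone. Using the largest one shows that its area is at least $\sqrt3a^2/4$. So every triangle has area at least $\frac{\sqrt3}{4\pi}a^2$ times the sum of its lone angles.

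For $i\ge1$, consider the convex hull of the Voronoi cells of colour $i$. Each corner of this polygon is the circumcentre of a Delaunay triangle, with angles $\alpha_1,\alpha_2,\alpha_3$ say. The three Voronoi cells there have angles $\pi-\alpha_1,\pi-\alpha_2,\pi-\alpha_3$. Any two of these sum to more than $\pi$, so exactly one of the cells has colour $i$. The corresponding triangle angle is lone, and it is at least the exterior angle of the hull. Hence the lone angles of colour $i$ sum to at least $2\pi$.

So the triangles with a lone angle have total area at least $\sqrt3a^2m/2$. Their circumdiscs have radii at least $a/2$. Reducing each radius by $\delta$ gives open discs inside $U$. By (4), this changes the area of their union by a factor $1-O(\delta)$. Let $\delta\to0$. ∎

**Proof of Theorem 2(i).** Take a planar trap with a level function. For $0\le i\le\lfloor k/2\rfloor$, let $E_i$ consist of all points of level $2i$ and the points of $D$ of level $2i+1$. These sets satisfy the hypotheses of Lemma 7 and cover $D$. In the half-plane, first unite each $E_i$ with its mirror image. We obtain
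$$v_{0,k}\ge\tfrac{\sqrt3}2\lfloor k/2\rfloor,\qquad v_{1,k}\ge\tfrac{\sqrt3}4\lfloor k/2\rfloor.$$

For a matching construction, take the triangular lattice of spacing $1+2\delta$. Traverse an $m\times m$ rhombus row by row along a nearest-neighbour path, and continue for three more steps along the last row. On each lattice edge used, mark the two points at distance $\delta$ from its ends.

Marks near different lattice points are more than 1 apart unless they lie on the same lattice edge. So the marks form an induced path $P$ with more than $2m^2$ edges. Let $x$ be the first mark, and let $D$ be the set of points at distance at least $1+\delta$ from every mark except the last. This trap has depth at least $2m^2$, and
$$|\mathbb R^2\setminus D|\le\tfrac{\sqrt3}2(1+2\delta)^2m^2+O(m).$$

Thus $v_{0,k}\sim\sqrt3\,k/4$. Since $\ell\to\infty$, the maximum of the $j=0$ terms in Theorem 1(a) is asymptotic to $\log^2n/(\sqrt3\rho)$. The $j=1$ terms are asymptotically at most half of this. Multiply by $n\lambda=\pi n\rho$. ∎

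## 6. At the threshold: Theorem 1(b)

From now on $\lambda\sim c\log n$ with $c\ge c_*$. Then $\ell\to\omega/c$, and pockets have diameter at most $C$.

A *core* cell is a full cell joined to an outer cell by a full path. This path can be taken of length $O(1)$, so Lemma 5(1) holds for all core cells. A cell and its vertices are *regular* if the cell is linked to a core cell, and *exceptional* otherwise. Regular vertices lie in $G$. They have degree at least of order $\rho$, and mutual resistances $O(1/\rho)$.

**Lemma 8.** *If $c>c_*$ and $\varepsilon$ is small, whp there are no exceptional cells. If $c=c_*$, whp any two exceptional vertices are at distance at most $\varepsilon'$ or more than 4.*

*Proof.* Exceptional cells miss $\Omega^2$, so those in different pockets are more than 4 apart. Let $T$ be the union of the exceptional cells in one pocket, and suppose it contains a point of type $j$.

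A full cell meeting $T^{1-2\varepsilon}$ is linked to an exceptional cell, so it is not core. Being full, it is then exceptional, and it lies in $T$. Hence sparse cells cover $Q\cap(T^{1-2\varepsilon}\setminus T)$. By Lemma 3 and (4), their volume is at least
$$2^{-j}\omega+c_0\min\{1,\operatorname{diam}T\}-C\varepsilon.$$
By (5) and a union bound, whp every such volume is at most $\beta_j\ell+\varepsilon'\le2^{-j}\omega c_*/c+2\varepsilon'$. Both statements follow. ∎

For the rest of this section $c=c_*$. Suppose exactly $j$ coordinates of $x$ are within 2 of $\{0,L\}$, and let $\xi(x)$ be the sum of these $j$ distances. For $|x-y|\le1$ we have
$$c_0\big(\xi(x)+|x-y|\big)\le|(B(x)\cup B(y))\cap Q|-2^{-j}\omega\le C\big(\xi(x)+|x-y|\big),\tag{8}$$
where the lower bound is Lemma 3. Taking $y=x$ and integrating gives
$$\mu=\rho\int_Qe^{-\rho|B(x)\cap Q|}dx\asymp\sum_{j=0}^d\mu_j,\qquad\mu_j=L^{d-j}\rho^{1-j}e^{-\lambda/2^j}=n^{\beta_j-2^{-j}c_*+o(1)}.\tag{9}$$
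In particular $\mu=n^{o(1)}$ and $s\to\infty$.

### Upper bound

By Lemma 8, the exceptional vertices form cliques with no edges between them. So every vertex of $G$ is within two steps of a regular vertex. Hence $R(x,x_0)\le2+o(1)$ and $R_*=O(1)=o(s)$.

Fix a large integer $m$. Call an exceptional vertex *poor* if it has fewer than $m$ regular neighbours. For an exceptional $x\in G$, let $u(x)\le\varepsilon'$ be the largest distance from $x$ to a poor neighbour, with $u(x)=0$ if there is none. Let $k(x)$ be the number of neighbours at distance greater than $u(x)$.

If $k=k(x)\ge1$, send flow $1/k$ to each of these neighbours. Each exceptional one passes its flow equally to $m$ regular neighbours. This flow has energy at most $(1+1/m)/k$ and ends on regular vertices. The triangle inequality for $\|\cdot\|$ gives
$$R(x,x_0)\le\max\{(1+2/m)/k(x),\ O(1/\rho)\}.$$

Apply (2) with $t=(1+2/m)s$, and put $z=e^{-s}$. Vertices with $R(x,x_0)=O(1/\rho)$ contribute $o(1)$ to the sum, because $s\to\infty$. Any other vertex contributes at most $z^{k(x)}$ if $k(x)\ge1$, and at most $\sqrt z$ if $k(x)=0$. We bound the expected contributions using the Mecke formula.

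If $u(x)=0$, then $k(x)=\deg x\ge1$. These vertices contribute at most $\mu(e^{\lambda z}-1)$.

If $u=u(x)>0$, let $y$ be the farthest poor neighbour. Then $k(x)$ counts the points at distance in $(u,1]$ from $x$. All points of $B(y)\setminus B(x)$ are regular by Lemma 8, so there are fewer than $m$ of them.

These two regions are disjoint, and the second has volume at most $Cu$. By (8), and since $\omega u^d\le c_0u/2$, their total volume in $Q$ is at least $2^{-j}\omega+c_0(\xi(x)+u)/2$. So these vertices contribute at most
$$(e^{\lambda z}-1+\sqrt z)\,\rho^2\iint(1+C\rho|x-y|)^me^{-2^{-j}\lambda-c_0\rho(\xi(x)+|x-y|)/2}\,dy\,dx,$$
where $j$ depends on $x$ as in (8). This is $O(\mu\lambda^{1-d})\,(e^{\lambda z}-1+\sqrt z)$.

The definition of $s$ gives $\mu(e^{\lambda z}-1)\le e$ and $\mu\lambda^{1-d}\sqrt z\le1$. So the sum in (2) is bounded in probability. Hence $M^2/2\le(1+3/m)s$ whp.

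### Lower bound

Choose $j$ maximising $\mu_j$. By (9), $j<d$. Place $\asymp L^{d-j}$ translates of
$$F=[0,1/\rho]^j\times[0,1]^{d-j}$$
along a face of codimension $j$, at distance at least 10 from each other and from the boundary of that face.

We look for two configurations in each translate. Each occurs at most $C$ times per translate, so its probability is comparable to its expected count. Different translates are independent.

*Small degree.* Put $k=1$ if $\mu\ge1$, and $k=\lceil\log(e/\mu)\rceil$ otherwise. Then $k=o(\rho)$. Look for a vertex $x\in F$ of degree $k$ whose neighbours are all at distance more than $1/2$. By (8), whp this succeeds in at least $c_0\mu(c_0\lambda/k)^k$ translates, a number tending to infinity.

Each such $x$ is exceptional, so its neighbours are regular and $x\in G$. By (1), these vertices have pairwise resistances at least $2/k$. So (3) gives $M^2/2\ge(1-o(1))\log(\lambda\mu)$ if $\mu\ge1$, and $M^2/2\ge(1-o(1))s$ if $\mu\le1$.

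*Pendant paths of length two.* It remains to treat the case $s=2\log(\lambda^{1-d}\mu)$, in which $\lambda^{1-d}\mu\to\infty$. Look for vertices
$$x\in F,\qquad y\in x+[0,1/\rho]^{d-1}\times[1/\rho,2/\rho],\qquad w\in B(y)\setminus B(x),$$
with no other vertex in $B(x)\cup B(y)$. The region available to $w$ has volume at least $c_0/\rho$. By (8), whp this succeeds in at least $c_0\lambda^{1-d}\mu$ translates.

Here $x$ is exceptional, so $w$ is regular and $x\in G$. The vertices $x$ have pairwise resistances at least 4. So (3) gives $M^2/2\ge(1-o(1))s$. This proves Theorem 1(b). ∎

**Proof of Theorem 2(iii).** For $d=2$, (9) reads $\mu\asymp e^{-f}+e^{-f/2}/\sqrt{\log n}$. Substitute this in Theorem 1(b). ∎

## 7. Above the threshold: Theorem 1(c)

Let $c>c_*$. By Lemma 8, every cell $q$ is linked to a core cell $\hat q$. We take $\hat q=q$ when $q$ is full. Whp every cell has $O(\rho)$ vertices. So the graph is connected, all degrees are $\asymp\rho$, and $R_*=O(1/\rho)=o(s)$. Since pockets are bounded, core cells at bounded distance are joined by full paths of length $O(1)$.

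The *star flow* at a vertex $x\in q$ sends $1/\deg x$ to each neighbour. It has energy $1/\deg x$. It can be completed to a flow from $\delta_x$ to $\nu_{\hat q}$ by adding a flow of energy $O(\rho^{-2})$. To do so, let each neighbour, in a cell $q'$ say, spread its share over $\hat q'$. Then use a bounded full path from $\hat q'$ to $\hat q$.

We also need an estimate for small degrees. Fix $j$ and $0<a\le1$, and let $F$ be as in Section 6. Then
$$\mathbb P\big(F\text{ contains a vertex of degree at most }a2^{-j}\lambda\big)\ge n^{-2^{-j}cH(a)-o(1)}.\tag{10}$$
Indeed, (8) and Stirling's formula give this bound for the expected number of such vertices, and $F$ can contain only $O(\lambda)$ of them.

### Dimension $d\ge3$

Fix a core cell $q_0$. The star flow and Lemma 5(1) give $\|\delta_x-\nu_{q_0}\|^2\le(1+o(1))/\deg x$, uniformly in $x$. For fixed $t>s$ we have $c(1-e^{-t})>c_*$, so
$$\mathbb E\sum_xe^{-t\deg x}\le\sum_{j=0}^dn^{\beta_j-2^{-j}c(1-e^{-t})+o(1)}\to0.$$
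By (2), $M^2/2\le s+o(1)$ in probability.

For the lower bound, take $j=d-1$ and $a=e^{-s}=1-c_*/c$. Then $c_*-cH(a)=cas$. By (10), whp there are $n^{2^{-j}cas-o(1)}$ well-separated vertices of degree at most $a2^{-j}\lambda$. Now (1) and (3) give $M^2/2\ge s-o(1)$. ∎

### Dimension $d=2$

In the plane, long-range resistance has the same order as an inverse degree. Put $\Delta(x)=1+\operatorname{dist}(x,\partial Q)$.

**Lemma 9.** *Whp there are $O(\log n)$ probability measures $\nu_i$ such that each vertex $x$ satisfies, for some $i$,*
$$\|\delta_x-\nu_i\|^2\le\frac1{\deg x}+\frac4{\lambda^2}\log\frac{L^2}{\Delta(x)}+\frac{\varepsilon'}\lambda.\tag{11}$$
*Moreover, whenever $|x-y|\ge10$,*
$$R(x,y)\ge\frac1{\deg x}+\frac1{\deg y}+\frac8{\lambda^2}\log|x-y|-\frac{\varepsilon'}\lambda.\tag{12}$$

*Proof.* Call a cell *typical* if it has between $(1-\varepsilon)\rho\kappa$ and $(1+\varepsilon)\rho\kappa$ vertices. A cell is atypical with polynomially small probability. So whp each disc of radius $\log n$ meets $O(1)$ atypical cells. Hence, uniformly in $x$,
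$$\sum_{q\text{ atypical}}(1+\operatorname{dist}(x,q))^{-2}=O(1).\tag{13}$$

*Proof of (12).* Put
$$\phi(w)=\log^+\frac{|x-y|/3}{\max(|w-x|,2)},\qquad f_x=\frac{\mathbf 1_{\{x\}}}{\deg x}+\frac4{\lambda^2}\phi.$$
Edges between typical cells contribute at most
$$(1+\varepsilon')\,\frac{\rho^2}2\cdot\frac\pi4\cdot2\pi\log|x-y|+O(\rho^2)$$
to the energy of $\phi$. This is a Riemann sum, using $\int_{B(0)}z_1^2\,dz=\pi/4$. By (13), the other edges contribute $O(\rho^2)$.

The two terms of $f_x$ vary on disjoint sets of edges. So $f_x$ has energy at most
$$\frac1{\deg x}+(1+\varepsilon')\frac4{\lambda^2}\log|x-y|+O(\rho^{-2}).$$
Define $f_y$ symmetrically and use $f_x-f_y$ in (1).

*Proof of (11).* We use the expansion of Fukai and Uchiyama [8]. For a symmetric finite-range walk generating $\mathbb Z^2$, with covariance $\sigma^2I$, the potential kernel is
$$(\pi\sigma^2)^{-1}\log|w|+\text{const}+|w|^{-1}U(w/|w|)+O(|w|^{-2}),$$
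with $U$ smooth.

Extend the cells to a tiling of the plane, identify them with their centres, and join linked cells by unit conductances. By the expansion, the unit current from the cell $q$ of $x$ to infinity is
$$\theta(w,w+z)=A\frac{\langle z,w-q\rangle}{|w-q|^2}+O(|w-q|^{-2}),\qquad A=\frac{\kappa}{\pi\sum_zz_1^2}\le(1+\varepsilon')\frac{4\kappa^2}{\pi^2}.$$
The sum is over the displacements from a cell to the cells linked to it. The energy of $\theta$ between radii $1\le t_1\le t_2$ is $A\log(t_2/t_1)+O(1)$.

Let $t$ be the $\ell^\infty$-distance from $x$ to the nearest corner of $Q$. If $t\le10$, replace $\theta$ by zero. Otherwise multiply it by a radial cutoff about $x$ that is 1 up to radius $t/4$, is 0 beyond $t/2$, and is linear in between. The support now crosses at most one side of $Q$. Fold the flow into $Q$ by reflection in that side.

To bound the energy, split the flow at radius $\Delta=\Delta(x)$ before folding. Edges within distance 1 of the side carry total energy $O(1)$, and all other edges have at most two preimages. After folding, the inner part has energy at most $A\log\Delta+O(1)$, and the outer part at most $2A\log(L/\Delta)+O(1)$. Their inner product is $O(1)$, because the outer part is $O(1/\Delta)$ on every edge. The total is at most $A\log(L^2/\Delta)+O(1)$.

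The divergence of the folded flow is $\delta_q$ minus a signed measure of mass 1 and size $O((1+t)^{-2})$ per cell. This measure is supported in a square of side $\asymp1+t$ at a corner of $Q$. Choose this square to be $Q$ itself or to have a dyadic number of cells per side. There are $O(\log n)$ possibilities. By the discrete Poincaré inequality, a correcting flow of energy $O(1)$ turns the signed measure into the uniform measure on the cells of the square. Let $\nu_i$ be the average of $\nu_{\hat q'}$ over these cells $q'$.

Now lift to the graph. On links between typical cells, spreading the folded flow evenly multiplies its energy by at most $((1-\varepsilon)\rho\kappa)^{-2}$. This main part carries $O(\rho^{-2})$ on each edge, so its inner product with the star flow is $O(\rho^{-2})$.

Route the flow on the remaining links, and the correcting flow, along bounded full paths between the cells $\hat q'$. By (13), these parts have energy $O(\rho^{-2})$, as does the completion of the star flow. Adding them changes the total energy by $O(\rho^{-3/2})$. Since $\lambda=\pi\rho$, this proves (11). ∎

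Put $g=2/c$ and $I(u)=H(1/u)$. Then $4\lambda^{-2}\log L=(g+o(1))/\lambda$, and
$$cs=\max_{u\ge1}\,(u+g)(1-cI(u)).$$

**Upper bound.** Group the vertices by degree, by the dyadic range of $\Delta(x)$, and by the number of sides within distance 1. There are $n^{o(1)}$ groups. So the following bounds on their sizes hold simultaneously whp, by the Chernoff and Markov inequalities.

Consider first a group at distance at least 1 from $\partial Q$. Put $u=\max(1,\lambda/\deg x)$ and write $\Delta\asymp L^{1-b}$ with $0\le b\le1$. The group has at most $n^{1-b/2-cI(u)+o(1)}$ vertices. By (11), we may take $a_x=(u'+g+\varepsilon')/\lambda$, where $u'=u+gb$.

Since $I'(u)=(\log u)/u^2<1/4$, we have $cI(u')\le cI(u)+b/2$. So the group has at most $n^{1-cI(u')+o(1)}$ vertices.

For a group within distance 1 of exactly one side, put $u=\max(1,\lambda/(2\deg x))$. It has at most $n^{(1-cI(u))/2+o(1)}$ vertices, and we may take $a_x=(2u+2g+\varepsilon')/\lambda$.

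The corner groups have $n^{o(1)}$ vertices, with $a_x=O(1/\lambda)$.

In every case $a_x\log(\text{size of the group})\le s+\varepsilon'$ and $a_x=O(1/\log n)$. So the sum in (2) tends to 0 for $t=s+2\varepsilon'$. The middle term of (2) is $O(\sqrt{\log\log n/\log n})$. Hence $M^2/2\le s+3\varepsilon'$ whp.

**Lower bound.** Let $u$ be a maximiser above. Fix $0<\gamma<1-cI(u)$ and a large integer $k$, and put $N=\lfloor L^{\gamma/k}\rfloor$. Divide $Q$ into $(2N)^2$ equal squares and keep the $N^2$ squares with both indices even. Repeat this inside each kept square, for $k$ steps in all.

The final squares have area $n^{1-\gamma-o(1)}$. By (10) with $j=0$ and independence, whp each contains a vertex of degree at most $\lambda/u$. Choose one in each.

Two chosen vertices first separated at step $i$ are at distance at least $\max(10,L^{1-i/k})$. By (12), their resistance $R$ satisfies
$$\frac{\lambda R}2\ge u+g\Big(1-\frac ik\Big)-\varepsilon'\ge w\,\frac{k-i+1}k,\qquad w=u+g-\frac gk-\varepsilon'.$$
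The second inequality holds because $w\ge g$.

By Sudakov–Fernique, $M$ is therefore at least the expected maximum of a Gaussian branching random walk with $k$ generations, $N^2$ children per individual, and increment variance $w/(k\lambda)$. Following the largest increment at each generation gives
$$M\ge(1-o(1))\,k\sqrt{\frac{2w\log N^2}{k\lambda}}=(1-o(1))\sqrt{\frac{2w\gamma}c}.$$
Let $\varepsilon\to0$, $k\to\infty$ and $\gamma\uparrow1-cI(u)$. Then $w\gamma/c\to s$. This completes the proof of Theorem 1. ∎
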